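\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\frB}{\mathfrak B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\lu}{\rightrightarrows}

\begin{document}

\title{\bf Khrushchev's formula and the convergence of Wall rational functions for arbitrary nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
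\maketitle

\begin{abstract}
We extend the rational Khrushchev formula of Nj\aa stad and Vel\'azquez to pairs of Schur
functions and to an arbitrary base point. We then decide, for every Schur function and every
sequence of nodes in the unit disk, whether the Wall approximants converge in $L^2$ of the
circle. The criterion is expressed through a path in the hyperbolic disk built from the
Nevanlinna--Pick parameters. The same path characterizes the Szeg\H o class and gives all the
limit points of the approximants in the indeterminate case, which solves three problems of
Nj\aa stad and Vel\'azquez. We also find optimal hypotheses for the asymptotics of Baratchart,
Kupin, Lunot and Olivi. In particular, these asymptotics hold for all non-Blaschke sequences of
nodes exactly when the measure is $e^v\,dm$ with $v\in\mathrm{VMO}$.
\end{abstract}

\noindent{\it AMS Mathematics Subject Classification}: 42C05, 30E05, 30B70.

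\section{Introduction}

The Schur algorithm attaches to a probability measure $\mu$ on the unit circle a Schur function
$f$, its iterates $f_n$ and its parameters $\gamma_n$. If $\Phi_n$ is the $n$-th orthonormal
polynomial, Khrushchev's formula \cite{Kh} factorizes the Schur function of $|\Phi_n|^2d\mu$ as
$b_nf_n$, with $b_n$ a finite Blaschke product. Khrushchev used it to prove two convergence
theorems on the circle. The first says that $\mu'>0$ a.e.\ iff $f_n\to0$ in $L^2$, and it contains
Rakhmanov's theorem. The second says that the Wall approximants $f^{(n)}$ tend to $f$ in $L^2$
iff $f$ is inner or $\gamma_n\to0$.

The Nevanlinna--Pick algorithm performs its $n$-th step at a node $\alpha_n$ of the disk, and the
polynomials become rational functions \cite{BGHN}. Nj\aa stad and Vel\'azquez \cite{NV} proved
Khrushchev's formula for all sequences of nodes and proposed it as the basis of a rational
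Khrushchev theory. They also posed three problems about the indeterminate case, in which several
functions share the same parameters: to decide when $(f^{(n)})$ converges and to what, to describe
the set of its limit values, and to characterize its limit points. Later extensions of the formula
concern matrix polynomials and unitary operators \cite{CGVWW}, and structured operators \cite{Sa}.

For nodes in a compact subset of the disk the asymptotic theory resembles the polynomial one
\cite[Chapter 9]{BGHN}; see \cite{Lo} for related results on varying measures. For nodes that
approach the circle, the strongest results known to us are those of Baratchart, Kupin, Lunot and
Olivi \cite{BKLO}. They obtain Poisson-weighted forms of Khrushchev's first theorem and of
Szeg\H o's asymptotics. They assume that the nodes violate the Blaschke condition and that, near
their limit points, $\mu$ has no singular part and has a positive continuous density, with some
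variants for nontangential approach. They ask how far these hypotheses can be weakened.

Here the nodes are arbitrary. Put $M_a(w)=(w+a)/(1+\overline aw)$ and regard
$$
p_n=M_{\gamma_0}\circ\cdots\circ M_{\gamma_{n-1}}(0)
$$
as a path in the hyperbolic disk which stays at $p_n$ for a time $1-|\alpha_n|$. Our results are the
following.
\begin{itemize}
\item A Khrushchev formula for pairs of Schur functions, scalar or matrix-valued. It factorizes the
Schur function of $|k_n(\cdot,w)|^2d\mu$ for every point $w$, where $k_n$ is the reproducing kernel.
The formula of \cite{NV} is the case $w=\alpha_n$ (Section \ref{KF}).
\item The rational form of Khrushchev's second theorem. In the determinate case, $f^{(n)}\to f$ in
$L^2$ iff $f$ is inner or the oscillation of the path over time intervals of fixed length tends to
zero (Section \ref{WA}).
\item A Szeg\H o theorem: $\log\mu'$ is integrable iff the mean oscillation of the path is square
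summable (Section \ref{SZ}).
\item Necessary and sufficient conditions for the asymptotics of \cite{BKLO}, and examples showing
that Rakhmanov's theorem fails whenever the nodes are not compactly included in the disk
(Section \ref{PW}).
\item The solution of the three problems of \cite{NV}: the limit points of $(f^{(n)})$ correspond
homeomorphically to those of $(p_n)$ (Section \ref{IC}).
\end{itemize}

Several ideas are borrowed. The path encodes the Blaschke--Potapov factorization of the transfer
matrix \cite{Po}. Freezing the boundary values of $f$ on small sets, as in Section \ref{WA}, comes
from Breimesser and Pearson \cite{BP} and Remling \cite{Re}. The entropy function is that of
Bessonov and Denisov \cite{BD1}, and Theorem \ref{SZEGO} is modelled on their theorem for
canonical systems \cite{BD2}. Theorem \ref{BEST} uses a H\"older argument familiar from proofs of
Rakhmanov's theorem, see \cite{MNT} and \cite[Chapter 9]{Si}.

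\section{The Nevanlinna--Pick path}\label{NP}

We work in the unit disk $\D$; the Cayley transform carries the results to the half plane. We write
$\frB$ for the Schur class, $\lu$ for locally uniform convergence in $\D$, and $\Lim$ for the set of
limit points of a sequence. The normalized Lebesgue measure on $\T=\partial\D$ is $m$, and
$L^2=L^2(m)$. Also, $dm_z=P_z\,dm$ with $P_z(t)=(1-|z|^2)/|t-z|^2$, and $\|\cdot\|_z$ is the norm of
$L^2(m_z)$. A bounded sequence in $H^\infty$ converges locally uniformly iff it converges weakly in
$L^2$. We use the metrics $\rho$ and $d$ and the quantity $\sigma$ given by
$$
\rho(a,b)=\frac{|a-b|}{|1-\overline ab|},\qquad d=\artanh\rho,\qquad
\sigma(a,b)=\sinh^2d(a,b)=\frac{|a-b|^2}{(1-|a|^2)(1-|b|^2)}.
$$

Let $\zeta_\alpha(z)=\frac{|\alpha|}{\alpha}\frac{\alpha-z}{1-\overline\alpha z}$ for $\alpha\ne0$, and
$\zeta_0(z)=z$. Given nodes $\alpha_1,\alpha_2,\ldots\in\D$ and $\alpha_0=0$, put
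$\zeta_n=\zeta_{\alpha_n}$, $B_n=\zeta_1\cdots\zeta_n$ and $\delta_n=1-|\alpha_n|$. Then
$\zeta_n(0)=|\alpha_n|$ and
\begin{equation}\label{zeta}
|1-\zeta_n(z)|\le C_z\delta_n,\qquad 1-|\zeta_n(z)|^2\ge\delta_n/C_z,\qquad C_z=\frac{1+|z|}{1-|z|}.
\end{equation}

Unless otherwise stated, $f\in\frB$ is not a finite Blaschke product and $\mu$ is the probability
measure defined by
$$
F(z)=\frac{1+zf(z)}{1-zf(z)}=\int\frac{t+z}{t-z}\,d\mu(t).
$$
Its density with respect to $m$ is $\mu'=(1-|f|^2)/|1-tf|^2$. Thus $\mu'>0$ a.e.\ on
$E=\{t\in\T:|f(t)|<1\}$ and $\mu'=0$ a.e.\ elsewhere. We say that $\mu$, or $f$, is in the Szeg\H o
class if $\log\mu'\in L^1$, or equivalently $\log(1-|f|^2)\in L^1$. The iterates and parameters of
$f$ are defined by
$$
f_0=f,\qquad \gamma_n=f_n(\alpha_{n+1}),\qquad f_n=M_{\gamma_n}(\zeta_{n+1}f_{n+1}).
$$

A $2\times2$ matrix acts by $W[w]=(W_{11}w+W_{12})/(W_{21}w+W_{22})$. Put
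$$
L(a)=\frac1{\sqrt{1-|a|^2}}\begin{pmatrix}1&a\\ \overline a&1\end{pmatrix},\qquad
Z_n=\diag(\zeta_n,1),\qquad W_n=L(\gamma_0)Z_1\cdots L(\gamma_{n-1})Z_n .
$$
Then $f=W_n[f_n]$. The Wall approximant is $f^{(n)}=W_n[0]$, which is $R_{n-1}/S_{n-1}$ in the
notation of \cite{NV}. With $J=\diag(1,-1)$, every product $W$ of matrices $L(a)$ and $Z_k$
satisfies $WJW^*\le J$ in $\overline\D$, with equality on $\T$. Hence
\begin{equation}\label{J}
|W_{22}|^2-|W_{21}|^2\ge1\ \text{ in }\overline\D,\qquad
1-|W[w]|^2=\frac{1-|w|^2}{|W_{21}w+W_{22}|^2}\ \text{ on }\T .
\end{equation}
The map $W(z)[\,\cdot\,]$ sends $\D$ into itself and is an automorphism for $z\in\T$. So
$|f_n|=1$ a.e.\ on $\T\setminus E$, and
\begin{equation}\label{SP}
\rho(f,f^{(n)})\le|f_n|\ \text{ in }\D,\qquad \rho(f,f^{(n)})=|f_n|\ \text{ a.e.\ on }E.
\end{equation}

We recall some standard facts \cite{BGHN,NV}. Two Schur functions share
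$\gamma_0,\dots,\gamma_{n-1}$ iff their difference is divisible by $B_n$, and the functions with
these parameters are the $W_n[g]$, $g\in\frB$. Given an infinite sequence $(\gamma_n)$ in $\D$, we call
a Schur function with these parameters a \emph{solution}. Every limit point of a sequence $W_n[g_n]$,
$g_n\in\frB$, is a solution. The \emph{determinate} case is that of a unique solution $f$, and then
$f^{(n)}\lu f$. This is always the case if $\sum\delta_n=\infty$.

Let $U_n=L(\gamma_0)\cdots L(\gamma_{n-1})$, so that the \emph{path} is $p_n=U_n[0]$. It does not
depend on the nodes once the parameters are given, and $\rho(p_n,p_{n+1})=|\gamma_n|$. Every sequence
in $\D$ with $p_0=0$ is the path of exactly one sequence of parameters, namely
$\gamma_n=U_n^{-1}[p_{n+1}]$. Since $U_k$ is $L(p_k)$ times a diagonal unitary matrix,
\begin{equation}\label{Theta}
\Theta_n:=W_nU_n^{-1}=\prod_{k=1}^n\bigl(I-(1-\zeta_k)\Pi(p_k)\bigr),\qquad
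\Pi(p)=\frac1{1-|p|^2}\begin{pmatrix}1&-p\\ \overline p&-|p|^2\end{pmatrix},
\end{equation}
where $\Pi(p)=L(p)\diag(1,0)L(p)^{-1}$ and the factors are ordered from left to right. The functions
$h_n=U_n[f_n]$ satisfy
\begin{equation}\label{h}
f=\Theta_n[h_n],\qquad f^{(n)}=\Theta_n[p_n],\qquad \rho(h_n,p_n)=|f_n|,\qquad h_{n-1}=U_n[\zeta_nf_n].
\end{equation}

We call $n,l\ge1$ \emph{neighbours}, and write $n\sim l$, if the sum of $\delta_k$ over the indices
$k$ strictly between $n$ and $l$ is at most $2$. Notice that $\sum_{l\sim n}\delta_l\le7$ for each $n$.

For a Schur function $g$ of the Szeg\H o class, define
$$
K(g,z)=-\int\log\bigl(1-\rho(g,g(z))^2\bigr)\,dm_z=\log(1-|g(z)|^2)-\int\log(1-|g|^2)\,dm_z .
$$
The two expressions agree because $\log|1-\overline{g(z)}g|$ is bounded and harmonic. The first one
shows that $K\ge0$ and $K(M_a(g),z)=K(g,z)$. The second one gives
\begin{equation}\label{K}
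K(\zeta_\alpha g,z)=K(g,z)+\log\Bigl(1+(1-|\zeta_\alpha(z)|^2)\frac{|g(z)|^2}{1-|g(z)|^2}\Bigr).
\end{equation}

\begin{lem}\label{PATH}
Let $d_n=\artanh|f_n(0)|$ and $s_n=\sinh d_n$. For $1\le n<l$,
$$
d(p_n,p_l)\le d_n+d_l+\sum_{n<k<l}\delta_k(s_k+s_k^2).
$$
If $f$ is in the Szeg\H o class, then $\sum\delta_ks_k^2<\infty$.
\end{lem}

\begin{proof}
Let $x_k=h_k(0)$. By \eqref{h}, $U_k^{-1}$ sends $p_k$, $x_{k-1}$, $x_k$ to $0$, $|\alpha_k|f_k(0)$,
$f_k(0)$. Hence $d(p_k,x_{k-1})\le d(p_k,x_k)=d_k$ and
$$
d(x_{k-1},x_k)\le\frac{\delta_k|f_k(0)|}{1-|f_k(0)|^2}\le\delta_k(s_k+s_k^2).
$$
Now apply the triangle inequality along $p_n,x_n,\dots,x_{l-1},p_l$. For the last assertion, iterate
\eqref{K} at $z=0$ to get $\sum_{k\ge1}\log(1+(1-|\alpha_k|^2)s_k^2)\le K(f,0)$.
\end{proof}

The next proposition is, in substance, the classical theory of Nevanlinna \cite{Ne} and Potapov
\cite{Po}. We prove it in the form that we need.

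\begin{prop}\label{DET}
The indeterminate case occurs iff $\sum\delta_n/(1-|p_n|)<\infty$. In this case $\Theta_n$ converges
locally uniformly to a matrix function $\Theta$, the map $g\mapsto\Theta[g]$ is a bijection of $\frB$
onto the set of solutions, and some solution is in the Szeg\H o class.
\end{prop}

\begin{proof}
Suppose that the series converges. By \eqref{zeta} and \eqref{Theta}, $\Theta_n\lu\Theta$, and
$\det\Theta=\lim B_n$ vanishes only at the nodes. The inequality in \eqref{J} passes to $\Theta$, so
\begin{equation}\label{cont}
g_n\in\frB,\quad g_n\lu g\quad\Longrightarrow\quad\Theta_n[g_n]\lu\Theta[g].
\end{equation}
Thus each $\Theta[g]$ is a solution. Every solution $f=\Theta_n[h_n]$ has this form, as we see by
taking a limit point of $(h_n)$. The map is injective because $\det\Theta\not\equiv0$.

Conversely, let $f\ne\tilde f$ be solutions. Their difference is divisible by every $B_n$, so
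$\sum\delta_n<\infty$. The function $g=(f+\tilde f)/2$ is a solution, and it is in the Szeg\H o class
because $1-|g|^2\ge|f-\tilde f|^2/4$. Lemma \ref{PATH}, applied to $g$, gives
$\sum\delta_ks_k^2<\infty$ and then $d(0,p_l)\le d_l+C$. Hence
$(1-|p_l|^2)^{-1}=\cosh^2d(0,p_l)\le C'(1+s_l^2)$, and the series converges.
\end{proof}

\section{Khrushchev's formula for pairs}\label{KF}

We begin with matrix-valued functions, since they require no extra work. A \emph{Schur pair} $(u,f)$
consists of two analytic contractive $N\times N$ matrix functions on $\D$ such that $I-uf$ is
invertible in $\D$. Put
$$
J=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad
\Sigma=\begin{pmatrix}0&f\\u&0\end{pmatrix},\qquad \cF_{u,f}=(I+\Sigma)(I-\Sigma)^{-1}.
$$
Then $\re\cF_{u,f}\ge0$. Let $\cM_{u,f}$ be the matrix measure in the Herglotz representation of
$\cF_{u,f}$, that is, the $*$-weak limit of $\re\cF_{u,f}(rt)\,dm(t)$ as $r\uparrow1$.

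\begin{thm}\label{PAIR}
Let $(u,f)$ and $(v,g)$ be Schur pairs. Let $W$ be a $2N\times2N$ matrix function, analytic in a
neighbourhood of $\T$, with $W^*JW=J$ on $\T$. Suppose that, at the points of $\D$ close to $\T$, $W$
maps the column spaces of $\binom Iv$ and $\binom gI$ into those of $\binom Iu$ and $\binom fI$
respectively. Then
$$
d\cM_{v,g}=V^*\,d\cM_{u,f}\,V,\qquad V=JWJ .
$$
\end{thm}

\begin{proof}
Since $J\Sigma=-\Sigma J$, we have $\cF_{u,f}J=(I+\Sigma)J(I+\Sigma)^{-1}$. This is the involution
which equals $1$ on the column space of $\binom Iu$ and $-1$ on that of $\binom fI$. The hypothesis
therefore gives $\cF_{v,g}J=W^{-1}\cF_{u,f}JW$ near $\T$, or $\cF_{v,g}=W^{-1}\cF_{u,f}V$. On $\T$ we
have $W^{-1}=V^*$. Hence, uniformly in $t\in\T$,
$$
\cF_{v,g}(rt)=V(t)^*\cF_{u,f}(rt)V(t)+O\bigl((1-r)\|\cF_{u,f}(rt)\|\bigr).
$$
The Herglotz representation gives $\int\|\cF_{u,f}(rt)\|\,dm(t)=O(\log\frac1{1-r})$, so the error
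tends to $0$ in $L^1$. Take real parts and let $r\uparrow1$.
\end{proof}

For the transfer matrices of the classical Schur algorithm, this is the rule for moving the reference
point of the Weyl matrix of a two-sided CMV operator, cf.\ \cite{GZ}. From now on $N=1$, so that
\begin{equation}\label{scalar}
\cF_{u,f}=\frac1{1-uf}\begin{pmatrix}1+uf&2f\\2u&1+uf\end{pmatrix}.
\end{equation}
Define the \emph{inverse iterates} of any $u\in\frB$ by
$$
u_0=u,\qquad u_{n+1}=\zeta_{n+1}M_{-\overline\gamma_n}(u_n).
$$
They are Schur functions, and $W_n\binom1{u_n}$ is a multiple of $\binom1u$ by induction.

\begin{cor}\label{INV}
For every $u\in\frB$ we have $d\cM_{u_n,f_n}=V_n^*\,d\cM_{u,f}\,V_n$ with $V_n=JW_nJ$. In particular,
if $u\in\D$ is constant,
$$
\rho(f_n,\overline u_n)=\rho(f,\overline u)\quad\text{a.e.\ on }\T .
$$
\end{cor}

\begin{proof}
Apply Theorem \ref{PAIR} to $W_n$. The density of $\cM_{u,f}$ has determinant
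$(1-|u|^2)(1-|f|^2)/|1-uf|^2=1-\rho(f,\overline u)^2$, and $|\det V_n|=1$ on $\T$.
\end{proof}

The orthogonal rational functions correspond to the choice $u(z)=z$, for which these determinants
vanish. Let $\cL_n$ be the span of $B_0=1,B_1,\dots,B_n$, let $k_n(z,w)$ be its reproducing kernel in
$L^2(\mu)$, and let $\Phi_n$, $\Phi_n^*$ be the orthonormal rational functions and their reciprocals,
normalized as in \cite{NV}. Denote by $c_n$ the inverse iterates of $u(z)=z$. By
\cite[Propositions 3.6 and 4.2]{NV}, $c_n=\zeta_nb_n$, where $b_n$ is a unimodular multiple of
$\Phi_n/\Phi_n^*$, and
\begin{equation}\label{Y}
(-z,1)\,W_n=Y_n\,(-c_n,1),\qquad Y_n(z)=\frac{1-\overline\alpha_nz}{\sqrt{1-|\alpha_n|^2}}\,\Phi_n^*(z).
\end{equation}
The function $Y_n$ has no zeros in $\overline\D$. The Christoffel--Darboux formula
\cite[Chapter 3]{BGHN} reads
\begin{equation}\label{CD}
k_n(z,w)=Y_n(z)\overline{Y_n(w)}\,\frac{1-\overline{c_n(w)}c_n(z)}{1-\overline wz}.
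\end{equation}
As in \cite{NV}, the \emph{$w$-Schur function} of a probability measure $\nu$ is the unique
$g\in\frB$ such that $\re\frac{1+\zeta_wg}{1-\zeta_wg}$ is the Poisson integral of $d\nu/P_w$.

\begin{cor}[Khrushchev's formula at an arbitrary point]\label{KER}
For $w\in\D$ and $a=\overline{c_n(w)}$, the $w$-Schur function of $|k_n(\cdot,w)|^2d\mu/k_n(w,w)$ is
$$
\frac1{\zeta_w}\cdot\frac{c_n-\overline a}{1-ac_n}\cdot\frac{f_n-a}{1-\overline af_n}.
$$
\end{cor}

\begin{proof}
For $u(z)=z$, the off-diagonal entries of \eqref{scalar} are $(F-1)/z$ and $z(F+1)$, and the diagonal
ones are $F$. The error estimate in the proof of Theorem \ref{PAIR} then gives
$d\cM_{u,f}=(t,1)^*(t,1)\,d\mu(t)$. Apply that theorem with $W=W_nL(a)$, $v=M_{-\overline a}(c_n)$ and
$g=M_{-a}(f_n)$. By \eqref{Y}, the $(2,2)$ entry says that $\re\frac{1+vg}{1-vg}$ is the Poisson
integral of
$$
\frac{|Y_n|^2|1-ac_n|^2}{1-|a|^2}\,d\mu=\frac{|k_n(\cdot,w)|^2}{k_n(w,w)}\,\frac{d\mu}{P_w},
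$$
where we used \eqref{CD}. Finally, $v(w)=0$, so $vg/\zeta_w\in\frB$.
\end{proof}

For $w=\alpha_n$ we have $a=0$, and the corollary says that the $\alpha_n$-Schur function of
$|\Phi_n|^2d\mu$ is $b_nf_n$. This is the main theorem of \cite{NV} (Theorem 4.4 there).

\section{Wall approximants on the unit circle}\label{WA}

The freedom to choose $u$ in Corollary \ref{INV} turns convergence inside the disk into convergence on
the circle.

\begin{prop}\label{L2}
Let $n\to\infty$ through any infinite set of indices. If $f_n\lu0$, then $f^{(n)}\to f$ in $L^2$. The
converse holds if $f$ is not inner.
\end{prop}

\begin{proof}
Suppose that $f_n\lu0$ and fix $\varepsilon>0$. Split $E$ into countably many measurable sets $A$, on
each of which $\rho(f,\overline u)<\varepsilon$ for some constant $u\in\D$. By Corollary \ref{INV},
$|f_n-\overline u_n|\le2\varepsilon$ a.e.\ on $A$, so
$$
\int_A|f_n|^2dm\le\Bigl|\int_Af_nu_n\,dm\Bigr|+2\varepsilon\,m(A).
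$$
The first term on the right tends to $0$ because $f_nu_n\lu0$. Summing over $A$ and letting
$\varepsilon\to0$, we obtain $\int_E|f_n|^2dm\to0$. By \eqref{SP}, $f^{(n)}\to f$ in $L^2(E)$ and
$f^{(n)}\lu f$. The latter gives weak convergence in $L^2$, and therefore
$$
\int_{\T\setminus E}|f-f^{(n)}|^2dm\le2\re\int_{\T\setminus E}\overline f\,(f-f^{(n)})\,dm\to0 .
$$

Conversely, let $f^{(n)}\to f$ in $L^2$ and $m(E)>0$. On $E$ we have
$|f_n|\le|f-f^{(n)}|/(1-|f|)$ by \eqref{SP}, so $f_n\to0$ in $L^2(E)$. Any locally uniform limit point
of $(f_n)$ is a weak limit point in $L^2$. It vanishes on $E$, hence identically.
\end{proof}

It remains to recognize $f_n\lu0$ from the parameters. Consider the condition
\begin{equation}\tag{N}
\lim_{n\to\infty}\ \sup\{\rho(p_n,p_l):l>n,\ l\sim n\}=0 .
\end{equation}
Here $\rho(p_n,p_l)=|M_{\gamma_n}\circ\cdots\circ M_{\gamma_{l-1}}(0)|$. So (N) always implies
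$\gamma_n\to0$, and the two conditions are equivalent when $\sup|\alpha_n|<1$.

\begin{lem}\label{NEVAI}
If $f_n(0)\to0$, then {\rm(N)} holds. If {\rm(N)} holds and $\sum\delta_n=\infty$, then $f_n\lu0$.
\end{lem}

\begin{proof}
The first assertion follows at once from Lemma \ref{PATH}. For the second one we use the identity
$$
M_q(\zeta M_{-q}(w))-\zeta w=(1-\zeta)\,
\frac{q-|q|^2(1+\zeta)w+\overline q\zeta w^2}{1-\zeta|q|^2-(1-\zeta)\overline qw}.
$$
For $|w|\le1$, $|\zeta|\le1$ and $|q|\le1/4$, the right side is at most $6|q||1-\zeta|$ in modulus.

Fix $z\in\D$ and $T>0$. Given $n$, let $l$ be the first index with $\sum_{n<k\le l}\delta_k\ge T$. The
jump from an index $i$ to its largest neighbour $i'$ satisfies $\sum_{i<k\le i'}\delta_k>2$. So each
$k\in(n,l]$ is reached from $n$ by a number of jumps between neighbours that is bounded in terms of
$T$. By (N), $\varepsilon_n=\max_{n<k\le l}\rho(p_n,p_k)\to0$.

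Put $q_k=U_n^{-1}[p_k]$ and $w_k=U_n^{-1}[h_k(z)]$ for $n\le k\le l$. Then $|q_k|\le\varepsilon_n$,
$w_n=f_n(z)$, and \eqref{h} gives $w_{k-1}=M_{q_k}(\zeta_k(z)M_{-q_k}(w_k))$. For large $n$ we get from
\eqref{zeta} that
$$
|w_{k-1}|\le e^{-\delta_k/(2C_z)}|w_k|+6\varepsilon_nC_z\delta_k .
$$
Hence $|f_n(z)|\le e^{-T/(2C_z)}+6\varepsilon_nC_z(T+1)$. Letting $n\to\infty$ and then $T\to\infty$
gives $f_n(z)\to0$. By Vitali's theorem the convergence is locally uniform.
\end{proof}

\begin{thm}\label{MAIN}
For arbitrary nodes, in the determinate case, $f^{(n)}\to f$ in $L^2$ if and only if $f$ is inner or
{\rm(N)} holds.
\end{thm}

\begin{proof}
If $f$ is inner, the weak convergence $f^{(n)}\to f$ is strong, because $\|f^{(n)}\|_0\le1=\|f\|_0$.
Suppose that (N) holds. If $\sum\delta_n$ were finite, all large indices would be neighbours, so
$\sup|p_n|<1$, and Proposition \ref{DET} would contradict determinacy. Thus $\sum\delta_n=\infty$, and
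Lemma \ref{NEVAI} and Proposition \ref{L2} give the convergence. Conversely, if $f$ is not inner and
$f^{(n)}\to f$ in $L^2$, the same two results give (N).
\end{proof}

For $\alpha_n\equiv0$ this is Khrushchev's theorem. The indeterminate case is settled in
Theorem \ref{INDET}.

\section{The Szeg\H o class}\label{SZ}

Like (N), the next criterion involves only the parameters and the moduli of the nodes. For
$\alpha_n\equiv0$ it is equivalent to the classical condition $\sum|\gamma_n|^2<\infty$.

\begin{thm}\label{SZEGO}
For arbitrary nodes, some solution is in the Szeg\H o class if and only if
$$
\mathcal S:=\sum_{n\sim l}\delta_n\delta_l\,\frac{|p_n-p_l|^2}{(1-|p_n|^2)(1-|p_l|^2)}<\infty .
$$
In particular, if $\sum\delta_n=\infty$, then $\log\mu'\in L^1$ iff $\mathcal S<\infty$.
\end{thm}

\begin{proof}
\emph{Necessity.} By Lemma \ref{PATH}, $\sum\delta_ks_k^2<\infty$. The numbers
$r_n=\sum_{k\sim n}\delta_ks_k^2$ are bounded, and $\sum\delta_nr_n\le7\sum\delta_ks_k^2$. For $n<l$
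with $n\sim l$, the same lemma and the Cauchy--Schwarz inequality give
$d(p_n,p_l)\le d_n+d_l+\sqrt{2r_n}+r_n$. Applying twice the inequality
\begin{equation}\label{sinh}
\sinh^2(x+y)\le2\sinh^2x+2\sinh^2y+4\sinh^2x\sinh^2y,
\end{equation}
we find $\sigma(p_n,p_l)\le C(s_n^2+s_l^2+s_n^2s_l^2+r_n)$. Each of these four terms, multiplied by
$\delta_n\delta_l$, has a finite sum over the pairs of neighbours.

\emph{Sufficiency.} If $\sum\delta_n<\infty$, fix a large $n$. Then $l\sim n$ for all $l>n$, so
$\sum_l\delta_l\sigma(p_n,p_l)<\infty$. This gives $\sum\delta_l/(1-|p_l|)<\infty$, and
Proposition \ref{DET} applies.

Now let $\sum\delta_n=\infty$. Divide the positive integers into consecutive blocks $I_1,I_2,\dots$,
closing each block as soon as its sum of $\delta_k$ reaches $1/2$. These sums lie in $[1/2,3/2)$, and
any two elements of $I_j\cup I_{j+1}$ are neighbours. Choose $y_j\in\{p_n:n\in I_j\}$ which minimizes
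$$
E_j=\sum_{l\in I_j\cup I_{j+1}}\delta_l\,\sigma(y_j,p_l).
$$
Averaging over $n\in I_j$ shows that $\sum E_j\le2\mathcal S$. Put $\varepsilon_j=E_j+E_{j+1}$. Some
$l\in I_{j+1}$ satisfies $\sigma(y_j,p_l)+\sigma(y_{j+1},p_l)\le2\varepsilon_j$, so
$\sigma(y_j,y_{j+1})=O(\varepsilon_j)$ by \eqref{sinh}. We claim that
\begin{equation}\label{G}
G_j=L(y_j)^{-1}\prod_{k\in I_j}\bigl(I-\delta_k\Pi(p_k)\bigr)\,L(y_{j+1})
\quad\text{satisfies}\quad\|G_j\|\le1+O(\varepsilon_j).
\end{equation}

Up to a diagonal unitary factor on the right, $G_j$ is the product of the matrices
$I-\delta_k\Pi(M_{-y_j}(p_k))$, $k\in I_j$, followed by $L(M_{-y_j}(y_{j+1}))$. Write
$\sigma_k=\sigma(y_j,p_k)$. By \eqref{Theta}, the factor with index $k$ is the sum of
$\diag(|\alpha_k|,1)$, a diagonal perturbation of norm $\delta_k\sigma_k$, and an antidiagonal
perturbation of norm $\delta_k\sqrt{\sigma_k(1+\sigma_k)}$. The last factor is $I$ plus diagonal and
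antidiagonal perturbations of orders $\varepsilon_j$ and $\sqrt{\varepsilon_j}$. Over all the factors,
the norms of the diagonal perturbations add up to $O(\varepsilon_j)$. By the Cauchy--Schwarz
inequality, those of the antidiagonal ones add up to $O(\sqrt{\varepsilon_j})$. Expanding the product,
we obtain
$$
\diag(a,1)+X+O(\varepsilon_j),\qquad a=\prod_{k\in I_j}|\alpha_k|\le e^{-1/2},
$$
with $X$ antidiagonal and $\|X\|=O(\sqrt{\varepsilon_j})$. For a unit vector $x=(x_1,x_2)^T$,
$$
\|(\diag(a,1)+X)x\|^2\le1-(1-a^2)|x_1|^2+4\|X\||x_1|+\|X\|^2\le1+\|X\|^2+\frac{4\|X\|^2}{1-a^2}.
$$
This proves \eqref{G}.

Let $\Omega_j=\Theta_{\max I_j}L(y_{j+1})$. By \eqref{G}, the matrices
$\Omega_j(0)=L(y_1)G_1\cdots G_j$ are bounded. The functions $g_j=\Omega_j[0]$ converge locally
uniformly to the unique solution $f$, and \eqref{J} gives
$$
-\int\log(1-|g_j|^2)\,dm=2\log|(\Omega_j)_{22}(0)|\le C.
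$$
By subharmonicity the same bound holds on each circle $|z|=r<1$. Let $j\to\infty$ and then
$r\uparrow1$. Fatou's lemma gives $\log(1-|f|^2)\in L^1$.
\end{proof}

\begin{ex}\label{EXC}
Let $\sum\delta_n=\infty$. A path in $[0,1/2]$ which vanishes outside a set $A$ of indices with
$\sum_{n\in A}\delta_n<\infty$ has $\mathcal S<\infty$, so it defines a measure of the Szeg\H o class.
If $|\alpha_n|\to1$, we can take for $A$ a union of disjoint runs of $2j+1$ consecutive indices, the
$j$-th run having $\sum\delta_n\le2^{-j}$. On each run let the path go from $0$ to $1/2$ and back in
equal steps. Then $\gamma_n\to0$, but (N) fails and $f$ is not inner. So the Wall approximants diverge
in $L^2$, and (N) cannot be replaced by $\gamma_n\to0$ in Theorem \ref{MAIN}.
\end{ex}

\section{Poisson-weighted asymptotics}\label{PW}

Let $P[\mu]$ be the Poisson integral of $\mu$. Using the total variation norm, define
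$$
e_n=\bigl\||\Phi_n|^2\mu-m_{\alpha_n}\bigr\|,\qquad
\eta(z)=\Bigl\|\frac{P_z\,\mu}{P[\mu](z)}-m_z\Bigr\| .
$$
For $\mu$ in the Szeg\H o class, let $D$ be the outer function with $|D|^2=\mu'$, and put
$$
\lambda_n=(1-|\alpha_n|^2)\,|\Phi_n^*(\alpha_n)D(\alpha_n)|^2,\qquad
\cK(z)=\log P[\mu](z)-\int\log\mu'\,dm_z=K(\zeta_0f,z).
$$
The two conclusions of \cite[Theorems 1$'$ and 3$'$]{BKLO} that we study are $\|f_n\|_{\alpha_n}\to0$
and $\lambda_n\to1$. The next lemma shows that the first one is the same as $e_n\to0$. We write
$\omega(g,z)=\int\rho(g,g(z))^2dm_z$, so that $\omega\le K$ and
$\omega(f_{n-1},\alpha_n)=\|f_n\|_{\alpha_n}^2$.

\begin{lem}\label{TV}
We have $\|f_n\|_{\alpha_n}^2\le e_n\le4\|f_n\|_{\alpha_n}$ and
$\omega(\zeta_0f,z)\le\eta(z)\le4\,\omega(\zeta_0f,z)^{1/2}$. In the Szeg\H o class,
$-\log\lambda_n=K(f_{n-1},\alpha_n)$ for $n\ge1$.
\end{lem}

\begin{proof}
Let $g$ be the $w$-Schur function of a probability measure $\nu$, and let $G=\zeta_wg$. The density of
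$\nu$ with respect to $m_w$ is $X=(1-|G|^2)/|1-G|^2$, and $\|\nu-m_w\|=2\int(1-X)_+dm_w$. Since
$1-X\le2|G|$ and $\int|1-G|^2(1-X)\,dm_w=2\|G\|_w^2$, we get
$$
\|g\|_w^2\le\|\nu-m_w\|\le4\|g\|_w .
$$
For $\nu=|\Phi_n|^2\mu$ and $w=\alpha_n$ we have $g=b_nf_n$ by Corollary \ref{KER}. For
$\nu=P_z\mu/P[\mu](z)$ and $w=z$ we have $\frac{1+G}{1-G}=(F-i\im F(z))/\re F(z)$, so
$|G|=\rho(\zeta_0f,zf(z))$. This proves the inequalities.

Corollary \ref{KER} also gives $|Y_n|^2\mu'=(1-|f_n|^2)/|1-c_nf_n|^2$ a.e. The functions $Y_n$ and
$1-c_nf_n$ are outer, and $c_n(\alpha_n)=0$. Integrating the logarithms against $m_{\alpha_n}$ yields
$\log\lambda_n=\int\log(1-|f_n|^2)\,dm_{\alpha_n}=-K(f_{n-1},\alpha_n)$.
\end{proof}

\begin{thm}\label{BEST}
For arbitrary nodes and $n\ge1$, let
$e_n^*=\inf_{q\in\cL_n}\bigl\||q|^2\mu-m_{\alpha_n}\bigr\|$. Then
$$
e_n^*\le e_n\le9\sqrt{e_n^*}\le9\sqrt{\eta(\alpha_n)} .
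$$
In the Szeg\H o class, $e^{-\cK(\alpha_n)}\le\lambda_n\le1$.
\end{thm}

\begin{proof}
The choices $q=\Phi_n$ and $q=c/(1-\overline\alpha_nz)$, with a suitable constant $c$, give
$e_n^*\le e_n$ and $e_n^*\le\eta(\alpha_n)$. Now take $q\in\cL_n$ and put
$\varepsilon=\||q|^2\mu-m_{\alpha_n}\|$. Since $e_n\le2$, we may assume that $\varepsilon<1$. Let
$X=|\Phi_n|^2\mu'/P_{\alpha_n}$ and $Q=X|q/\Phi_n|^2$.

The measures $dm_{\alpha_n}/|\Phi_n|^2$ and $d\mu$ induce the same inner product on $\cL_n$
(\cite[Proposition 3.7]{NV} and the comments after it). Hence
$\int|q/\Phi_n|^2dm_{\alpha_n}\le1+\varepsilon$, and H\"older's inequality gives
$$
1-\varepsilon\le\int\min(Q,1)\,dm_{\alpha_n}\le\int Q^{1/4}dm_{\alpha_n}
\le\Bigl(\int X^{1/2}dm_{\alpha_n}\Bigr)^{1/2}(1+\varepsilon)^{1/4}.
$$
Thus $\int X^{1/2}dm_{\alpha_n}\ge1-\frac52\varepsilon$. Since $\int X\,dm_{\alpha_n}\le1$, it follows
that $\|1-X^{1/2}\|_{\alpha_n}^2\le5\varepsilon$, and
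$$
e_n=2\int(1-X)_+dm_{\alpha_n}\le4\|1-X^{1/2}\|_{\alpha_n}\le9\sqrt\varepsilon .
$$

Finally, $\lambda_n\le1$ by Lemma \ref{TV}. By \eqref{CD},
$|\Phi_n^*(\alpha_n)|^2=k_n(\alpha_n,\alpha_n)$, so
\begin{equation}\label{max}
\lambda_n=\max_{0\ne q\in\cL_n}\frac{(1-|\alpha_n|^2)|q(\alpha_n)D(\alpha_n)|^2}{\int|q|^2d\mu}.
\end{equation}
The choice $q=1/(1-\overline\alpha_nz)$ gives the lower bound.
\end{proof}

For one given sequence of nodes, $e_n^*\to0$ is thus an exact criterion, although not an explicit one.
It becomes explicit when the nodes range over a region. Let $\Lambda\subset\D$ be a nonempty set that
contains the segment $[0,z]$ whenever it contains $z$; for instance $\D$, or a union of Stolz angles.
A sequence of nodes is \emph{admissible} if it lies in $\Lambda$ and $\sum\delta_n=\infty$. Conditions
on limits as $|z|\to1$ in $\Lambda$ are void if $\overline\Lambda\subset\D$.

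\begin{thm}\label{SHARP}
\begin{enumerate}
\item $\|f_n\|_{\alpha_n}\to0$ for every admissible sequence iff $\mu'>0$ a.e.\ and $\eta(z)\to0$ as
$|z|\to1$ in $\Lambda$.
\item In the Szeg\H o class, $\lambda_n\to1$ for every admissible sequence iff $\cK(z)\to0$ as
$|z|\to1$ in $\Lambda$.
\item For $\Lambda=\D$, each of these properties holds iff $d\mu=e^v\,dm$ with $v\in\mathrm{VMO}$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Sufficiency in 1 and 2.} It is enough to treat subsequences along which $|\alpha_n|\to1$ or
$\alpha_n\to\alpha\in\D$. Theorem \ref{BEST} and Lemma \ref{TV} cover the first case. In the second
case we use that $\bigcup\cL_n$ is dense in the disk algebra when $\sum\delta_n=\infty$
\cite[Appendix A]{Ak}. If $\mu'>0$ a.e., then $m_\alpha\ll\mu$. The functions $|q|^2$, with $q$ a
polynomial, are dense in the positive cone of $L^1(\mu)$. So $\||q|^2\mu-m_\alpha\|$ can be made
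arbitrarily small with $q\in\bigcup\cL_n$, and $e_n^*\to0$ along the subsequence. In the Szeg\H o
class, Szeg\H o's theorem says that the supremum of
$(1-|\alpha|^2)|q(\alpha)D(\alpha)|^2/\int|q|^2d\mu$ over all polynomials is $1$. Hence \eqref{max}
gives $\lambda_n\to1$ along the subsequence.

\emph{Necessity in 1 and 2.} In 1, the nodes $\alpha_n\equiv0$ give $m(\T\setminus E)=0$, because
$|f_n|=1$ off $E$. Let $H=\omega$ in 1 and $H=K$ in 2. By Lemma \ref{TV}, we know that
$H(f_{n-1},\alpha_n)\to0$ for every admissible sequence, and we must show that $H(\zeta_0f,z)\to0$.
All limits in $z$ are taken as $|z|\to1$ in $\Lambda$.

Fix $\varepsilon\in(0,1)$. There is a finite string of nodes $\alpha_1,\dots,\alpha_k\in\Lambda$ such
that $H(f_k,z)\le\varepsilon$ for all $z\in\Lambda$. Otherwise we could append alternately the node $0$
and a node violating this bound, and obtain an admissible sequence that contradicts the hypothesis. The
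first Taylor coefficient of $M_{-f_k(z)}\circ f_k\circ M_z$ is bounded by the $L^2$ norm of this
function, so
$$
\frac{(1-|z|^2)|f_k'(z)|}{1-|f_k(z)|^2}\le\omega(f_k,z)^{1/2}\le\sqrt\varepsilon,\qquad z\in\Lambda .
$$
Integration along $[0,z]$ gives $1-|f_k(z)|\ge c(1-|z|)^{\sqrt\varepsilon}$ in $\Lambda$. Thus $g=f_k$
satisfies
\begin{equation}\label{slow}
\frac{1-|z|}{1-|g(z)|}\to0 .
\end{equation}

This property passes from $g$ to $M_a(g)$ and to $\zeta_\alpha g$. Moreover, $H(M_a(g),z)=H(g,z)$, and
we claim that \eqref{slow} implies $H(\zeta_\alpha g,z)-H(g,z)\to0$. For $H=K$ this follows from
\eqref{K}. For $H=\omega$, note that for a.e.\ $t\in\T$ the numbers $\rho(g(t),g(z))$ and
$\rho(\zeta_\alpha(t)g(t),\zeta_\alpha(z)g(z))$ differ by at most
$$
\rho\bigl(\zeta_\alpha(t)g(z),\zeta_\alpha(z)g(z)\bigr)\le\min\Bigl(1,\frac{C|t-z|}{1-|g(z)|}\Bigr).
$$
The integral of this bound against $m_z$ tends to $0$, by \eqref{slow} and the estimate
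$m_z\{t:|t-z|>R(1-|z|)\}=O(1/R)$. This proves the claim. Since $\zeta_0f$ is obtained from $f_k$ by
finitely many such operations, $\limsup H(\zeta_0f,z)\le\varepsilon$, as required.

\emph{Proof of 3.} Let $d\mu=e^vdm$ with $v\in\mathrm{VMO}$, and let $v(z)$ be the Poisson integral of
$v$. Then $\|v-v(z)\|_z\to0$. The integrals $\int e^{2|v-v(z)|}dm_z$ are bounded, by the
John--Nirenberg inequality, since $v$ is a continuous function plus a function of small BMO norm
\cite[Chapter VI]{Ga}. Hence $\cK(z)=\log\int e^{v-v(z)}dm_z\to0$. In turn, $\cK(z)\to0$ implies
$\eta(z)\to0$ by Lemma \ref{TV}.

Suppose finally that $\mu'>0$ a.e.\ and $\eta(z)\to0$. If $\mu_s$ is the singular part of $\mu$, then
$\eta\ge P[\mu_s]/P[\mu]$, and this quotient has radial limit $1$ at $\mu_s$-almost every point. So
$\mu_s=0$. For a short arc $I$ with centre $t$, put $z_I=(1-m(I))t$ and $a_I=P[\mu](z_I)$. Then
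$\int_I|\mu'/a_I-1|\,dm\le C\eta(z_I)m(I)$. Given $\varepsilon>0$, it follows that on every
sufficiently short arc $I$ we have $|\log\mu'-\log a_I|\le\varepsilon$ outside a set of measure
$m(I)/4$. By the John--Str\"omberg theorem \cite{St}, the mean oscillation of $\log\mu'$ on such arcs
is $O(\varepsilon)$. Thus $\log\mu'\in\mathrm{VMO}$.
\end{proof}

The proof of sufficiency uses the conditions on $\eta$ and $\cK$ only along the nodes, where the
hypotheses of \cite{BKLO} imply them. Theorem \ref{SHARP} also admits weights which are unbounded, and
not bounded away from zero, on every arc. On the other hand, some condition of this kind is needed as
soon as the nodes leave every compact set.

\begin{cor}\label{RAKH}
Fix nodes with $\sum\delta_n=\infty$. If $\sup|\alpha_n|<1$, then for every $\mu$ with $\mu'>0$ a.e.,
$$
\gamma_n\to0,\qquad \|f_n\|_{\alpha_n}\to0,\qquad f^{(n)}\to f\ \text{ in }L^2 .
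$$
If $\sup|\alpha_n|=1$, all three statements fail for some $\mu$ in the Szeg\H o class.
\end{cor}

\begin{proof}
In the first case, Theorem \ref{SHARP} with a compact disk $\Lambda$ gives $\|f_n\|_{\alpha_n}\to0$.
Then $f_n\lu0$, and the rest follows from Proposition \ref{L2}.

In the second case, choose indices with $n_{j+1}\ge n_j+2$, $\delta_{n_j}\le2^{-j}$ and
$\prod_{n_j<k<n_{j+1}}|\zeta_k(\alpha_{n_j})|\le1/j$. Let $\gamma_{n_j-1}=1/2$, $\gamma_{n_j}=-1/2$, and
$\gamma_n=0$ otherwise. Then $p_{n_j}=1/2$ and the other $p_n$ vanish. As in Example \ref{EXC}, $\mu$
is in the Szeg\H o class and $(f^{(n)})$ diverges in $L^2$. Since $M_{1/2}(f_{n_j})$ is divisible by
$\prod_{n_j<k<n_{j+1}}\zeta_k$, we have $f_{n_j}(\alpha_{n_j})\to-1/2$. Finally,
$\|f_n\|_{\alpha_n}\ge|f_n(\alpha_n)|$.
\end{proof}

\begin{ex}
Rakhmanov's theorem may fail along every subsequence. Take $\alpha_n=n/(n+1)$ and
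$\gamma_n=(-1)^n/2$, so that the path alternates between $0$ and $1/2$. Uniformly on a compact arc
$\Gamma\subset\T\setminus\{1\}$, the product of the factors with $k=2j-1$ and $k=2j$ in \eqref{Theta} is
$$
I-\frac1{2j}\,\frac{1+t}{1-t}\,\bigl(\Pi(1/2)+\Pi(0)\bigr)+O(j^{-2}).
$$
Here $\frac{1+t}{1-t}$ is purely imaginary. The matrix $\Pi(1/2)+\Pi(0)$ has trace $2$ and determinant
$-1/3$, hence distinct real eigenvalues. In a basis of its eigenvectors the displayed matrix has norm
$1+O(j^{-2})$, so $(\Theta_{2j})$ is bounded on $\Gamma$. By \eqref{J}, $|f^{(2j)}|\le r<1$ on $\Gamma$,
and the weak limit $f$ obeys the same bound. Thus $\mu'>0$ a.e. Nevertheless, $|\gamma_n|=1/2$ for all
$n$. Since $\rho(\alpha_n,\alpha_{n+1})\to0$, we also have
$\liminf\|f_n\|_{\alpha_n}\ge\lim|f_n(\alpha_n)|=1/2$.
\end{ex}

\section{The indeterminate case}\label{IC}

Suppose that there is more than one solution, and let $\Theta$ be as in Proposition \ref{DET}. If $z$
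is not a node, the values of the solutions at $z$ fill the disk $\Theta(z)[\overline\D]$. A solution is
\emph{N-extremal} if its value lies on the boundary of this disk. The next theorem answers the three
problems at the end of \cite{NV}.

\begin{thm}\label{INDET}
In the indeterminate case the following statements hold.
\begin{enumerate}
\item A subsequence $(f^{(n_j)})$ converges locally uniformly iff $(p_{n_j})$ converges to some
$w\in\overline\D$. Its limit is then $\Theta[w]$, and the convergence holds also in $L^2$. In
particular, the Wall approximants converge, in either sense, iff the path converges.
\item The map $w\mapsto\Theta[w]$ is a homeomorphism of $\Lim p_n$ onto $\Lim f^{(n)}$, and
$\Lim f^{(n)}(z)=\Theta(z)[\Lim p_n]$ for $z\in\D$. The function $\Theta[w]$ is N-extremal iff $|w|=1$.
\item Every nonempty closed subset of $\overline\D$ is $\Lim p_n$ for some indeterminate problem.
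\end{enumerate}
\end{thm}

\begin{proof}
We have $f^{(n)}=\Theta_n[p_n]$. So \eqref{cont}, the injectivity of $w\mapsto\Theta[w]$ and the
compactness of $\overline\D$ prove 2 and the assertions of 1 about locally uniform convergence.

To prove convergence in $L^2$, let $p_{n_j}\to w$ and consider the iterates of the solution
$f=\Theta[w]$. Every limit point $g$ of $(h_n)$ satisfies $\Theta[g]=f$, so $h_n\lu w$. If $|w|<1$, then
$|f_{n_j}|=\rho(h_{n_j},p_{n_j})\lu0$, and Proposition \ref{L2} applies.

If $|w|=1$, it suffices to know that $f$ is inner. This is a theorem of Nevanlinna \cite{Ne}, and here
it has a short proof. Put $\theta_n=(\Theta_n)_{22}$. By \eqref{J},
$|\theta_n|-|(\Theta_n)_{21}|\ge1/(2|\theta_n|)$, and therefore
$$
1-|h_n|^2\ge\frac{1-|f|^2}{4|\theta_n|^2}\quad\text{a.e.\ on }\T .
$$
The functions $\log|\theta_n|$ are nonnegative, and their integrals $\log|\theta_n(0)|$ are bounded. If
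$m(E)>0$, Chebyshev's inequality gives $c>0$, independent of $n$, such that $1-|h_n|^2\ge c$ on a set of
measure at least $c$. Then $|h_n(0)|^2\le1-c^2$, which contradicts $h_n(0)\to w$.

For 3, choose a path in $\D$ with the prescribed limit set, and then nodes with
$\delta_n\le2^{-n}(1-|p_n|)$. By Proposition \ref{DET}, the resulting problem is indeterminate.
\end{proof}

Thus, among the nodes that make a given sequence of parameters indeterminate, the choice has no effect
on whether the approximants converge. No limit point is N-extremal iff $\sup|p_n|<1$, and all of them
are iff $|p_n|\to1$. Since $\rho(p_n,p_{n+1})=|\gamma_n|$, this contains
\cite[Propositions 5.3 and 5.4]{NV}. Under the hypothesis $\sum|\gamma_n|<\infty$ of the first of
these propositions, it shows that the whole sequence $(f^{(n)})$ converges.

\end{document}
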